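\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\title{The $\pi$-flux phase away from half-filling\\ in $\Z_2$ lattice gauge theory with fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spinful lattice fermions coupled to a $\Z_2$ gauge field at non-zero doping, where reflection positivity is not available. In the absence of a Hubbard interaction, we prove that Lieb's flux phase theorem holds on a volume-independent interval of densities: every ground state has flux $\pi$ through every plaquette, and monopoles are massive. The ground state is a translation invariant metal whose Fermi surface counts the dopants rather than the fermions. The main estimate is that $k$ vortices, in arbitrary positions, change the energy of a Fermi sea by at most a constant times $k$. It holds at all fillings on the square lattice, and for every periodic hopping with a regular Fermi surface. With a weak Hubbard interaction, the density of monopoles is at most stretched-exponentially small, and the flux is exactly $\pi$ on tori up to a stretched-exponentially large size.
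\end{abstract}

\tableofcontents

\section{Introduction}

Lieb's theorem \cite{Lieb,MN} states that a half-filled band on the square lattice has its lowest energy when each plaquette carries flux $\pi$. It is the standard rigorous tool for identifying the vacuum of a $\Z_2$ gauge field coupled to fermions, starting with Kitaev's honeycomb model \cite{Kit}. Goller and Porta \cite{GP} made it quantitative by showing that plaquettes of zero flux, called monopoles, have a positive mass. Bachmann, Goller and Porta then proved topological order and anyonic braiding for gapped matter \cite{BGP,BGP2}. All these results use reflection positivity. The reflection contains a particle-hole transformation, so they are restricted to half-filling.

Much of the interest in these gauge theories lies at other densities \cite{GRV,PLM,KCT}. If the flux stays uniform under doping, one obtains an orthogonal metal \cite{NMS}, whose Fermi surface is formed by gauge-charged fermions. In a $\pi$-flux background this surface is small and violates Luttinger's count without breaking any symmetry \cite{PV}, a mechanism proposed for the pseudogap metal \cite{GAS}. Whether the flux does stay uniform is a delicate question. For $U(1)$ fluxes it is expected to move away from $\pi$ at any doping \cite{HLRW}; see \cite{Q} for recent work on the quarter-filled band. For $\Z_2$ fluxes, simulations find crystals of monopoles at rational fillings other than one half \cite{PLM}.

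In this paper we settle the question near half-filling for non-interacting matter, and up to stretched-exponential scales for weakly interacting matter. We consider the Hamiltonian of \cite{BGP}, with a chemical potential and a plaquette term:
\begin{equation}\label{H}
\begin{split}
H={}&\sum_{\langle xy\rangle}\sum_{\alpha=\uparrow,\downarrow}\big(a^+_{x,\alpha}\hat\sigma^z_{xy}a^-_{y,\alpha}+\text{h.c.}\big)+\sum_x\big(m(-1)^{x_1+x_2}-\mu\big)n_x\\
&+U\sum_x\Big(n_{x,\uparrow}-\frac12\Big)\Big(n_{x,\downarrow}-\frac12\Big)-K\sum_pB_p .
\end{split}
\end{equation}
For $U=K=0$ we prove that the flux is locked at $\pi$ on an interval of densities, uniformly in the volume. In particular, monopole crystals do not accumulate at half-filling. For $U=0$ and $|K|$ above a universal constant, we prove that the flux is uniform at every density.

The difficulty is that a vortex is not a local perturbation. To remove two of them at distance $R$ one has to flip a string of $R$ edges, and in a metal there is no gap to screen the string. Spreading it by a $U(1)$ gauge transformation reduces the error to order $\log R$. This is not enough: an energy gain $\epsilon\log R$, however small $\epsilon$ is, would beat the monopole mass and produce a dilute gas of monopoles. We show that the logarithm is absent, in three steps.
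\begin{enumerate}
\item We always remove a \emph{closest} pair of vortices. Up to energy resolution $1/R$, the two vortices then behave exactly as if each were alone in the plane.
\item The contribution of a single vortex is bounded uniformly in the resolution. This follows from a virial identity.
\item The remaining part of the energy is the trace of a function of total variation $O(1/R)$, which compensates the rank $O(R)$ of the string.
\end{enumerate}
Near the Dirac points the resulting constant is small, and the monopole mass at half-filling absorbs it.

Let us compare this with earlier work. The density of states of one Aharonov--Bohm flux in the continuum is explicit \cite{CGO}. A physical analysis of a $\pi$-flux in a Fermi liquid, concluding that its energy is finite, is given in \cite{PRCS}, and adjacent vortex pairs are studied numerically for Majorana Fermi surfaces in \cite{SP}. For scalar potentials in a Fermi sea, uniform bounds were proved in \cite{FLLS}. We are not aware of an earlier bound that is uniform in the number and the positions of vortices, nor of a theorem determining the optimal $\Z_2$ flux in two dimensions in the presence of a Fermi surface. As in \cite{GP,BGP,BGP2}, the Hamiltonian has no electric field term.

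The paper is organized as follows. Section \ref{s:model} introduces the model and the removal procedure. Section \ref{s:res} states the three theorems, which are proved in Sections \ref{s:one}, \ref{s:two} and \ref{s:three}.

\paragraph{Notations.} Distances are taken in the supremum norm, and plaquettes are identified with their centres. Constants $C,c>0$ never depend on the volume or on the gauge field. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\Var f$ for the total variation of $f$ on an interval containing the relevant spectra. Interlacing of eigenvalues gives the \emph{rank inequality}
\begin{equation}\label{rank}
|\Tr f(h)-\Tr f(h')|\le \operatorname{rank}(h-h')\,\Var f
\end{equation}
for Hermitian matrices $h,h'$.

\section{The model}\label{s:model}

\subsection{Backgrounds}

Let $\Gamma_L=\Z^2/L\Z^2$ with $L\in4\mathbb N$. There are spin-$\frac12$ fermions on the sites, with $n_x=n_{x,\uparrow}+n_{x,\downarrow}$, and a qubit on each edge. We set $B_p=\prod_{e\in\partial p}\hat\sigma^z_e$ and impose Gauss' law $(-1)^{n_x}\prod_{e\ni x}\hat\sigma^x_e=1$. In \eqref{H} we take $m\ge0$. The hopping amplitude is the unit of energy; its sign is irrelevant since the lattice is bipartite.

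The Hamiltonian commutes with all $\hat\sigma^z_e$. The physical Hilbert space is a direct sum of copies of the even fermionic Fock space, one for each gauge class of backgrounds $\sigma=(\sigma_e)$, $\sigma_e=\pm1$, see \cite{GP}. On each summand $H$ acts as $H(\sigma)-K\sum_pB_p(\sigma)$, where $H(\sigma)$ is the fermionic part. Let $E(\sigma)$ be the lowest eigenvalue of $H(\sigma)$ on the even Fock space, and $E_N(\sigma)$ the lowest one with $N$ particles.

For phases $u_{xy}=\bar u_{yx}$ on the edges, let $h_u$ be the matrix with entries $u_{xy}$ for neighbouring sites and $0$ otherwise. Its spectrum lies in $[-4,4]$. The staggered mass anticommutes with $h_\sigma$, and the one-particle spectrum at $\mu=0$ is symmetric. Filling the negative levels with both spins gives an even state, so that
\begin{equation}\label{free}
E(\sigma)=-\mu L^2-\Tr\max\Big\{\sqrt{h_\sigma^2+m^2},\,|\mu|\Big\}\qquad\text{if }U=0 .
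\end{equation}
In the uniform $\pi$-flux background on $\Z^2$, the hopping operator $h^\pi$ has the two bands
\begin{equation}\label{bands}
\pm\varepsilon(\xi)=\pm2\sqrt{\cos^2\xi_1+\cos^2\xi_2},\qquad \xi\in\mathcal B=[-\pi,\pi)\times[0,\pi).
\end{equation}
A \emph{monopole} is a plaquette with $B_p=+1$. The following is our only input from reflection positivity.

\begin{proposition}[Monopole mass at half-filling \cite{GP,BGP}]\label{RP}
Let $U=\mu=0$ and $m\ge0$. There is $\Delta(m)>0$ such that, for $L$ large enough,
\begin{equation}
E(\sigma)\ge E(\sigma_0)+\Delta(m)\,k
\end{equation}
whenever $\sigma$ has $k\ge2$ monopoles and $\sigma_0$ has none.
\end{proposition}

For $m=0$ this is proved in \cite{GP} and recalled in \cite[Section 2.2]{BGP}; for $m>0$ it is \cite[Theorem 3.1]{BGP}. The inequality is stated there for antiperiodic $\sigma_0$, together with the fact that the four monopole-free classes have energies within $o(1)$ of each other. That difference is absorbed by decreasing $\Delta(m)$. The positivity of the explicit constant is checked numerically in \cite{BGP}; Appendix \ref{app} gives an analytic proof.

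\subsection{Removing defects in pairs}

Fix a reference flux, $0$ or $\pi$, and call \emph{defects} the plaquettes whose flux differs from it. Their number $k$ is even.

\begin{definition}[Removal step]\label{step}
Choose two defects $p,q$ of $\sigma$ at minimal distance $R$. Choose coordinates in which $p=(\frac12,\frac12)$ and $q=p+(R,R')$, with $|R'|\le R\le L/2$, and let $y_i=\lfloor iR'/R\rfloor$. The \emph{string} is the dual path through the points
\[
(i-\tfrac12,y_{i-1}+\tfrac12),\quad(i-\tfrac12,y_i+\tfrac12),\quad(i+\tfrac12,y_i+\tfrac12),\qquad i=1,\dots,R .
\]
We let $\sigma'$ be $\sigma$ with the signs reversed on the at most $2R$ edges crossed by the string.
\end{definition}

The defects of $\sigma'$ are those of $\sigma$ other than $p,q$. After $k/2$ steps we reach a background $\sigma^\flat$ without defects. Ties are broken by a fixed rule, so $\sigma^\flat$ does not depend on the parameters of the Hamiltonian.

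\section{Results}\label{s:res}

\subsection{The doped $\pi$-flux phase}

\begin{theorem}[Flux phase at non-zero doping]\label{thm1}
Let $U=0$, $K\le0$ and $m\ge0$, and take $\pi$ as reference flux. There are $\kappa_0,\delta_0\in(0,1)$ and $L_0$, depending only on $m$, such that the following holds for $L\ge L_0$.
\begin{enumerate}
\item If $\mu^2\le m^2+\kappa_0^2$ and $\sigma$ has $k$ monopoles, then
\begin{equation}\label{main}
E(\sigma)\ge E(\sigma^\flat)+\tfrac12\Delta(m)\,k .
\end{equation}
In particular, every ground state of $H$ has flux $\pi$ through every plaquette.
\item The same holds at fixed particle number, with $E_N$ in place of $E$, for every even $N$ such that $|N/L^2-1|\le\delta_0$.
\item Let $m=0$ and $0<|\mu|\le\kappa_0$. As $L\to\infty$, all ground states converge on local gauge-invariant observables to the Fermi sea of $h^\pi$ at chemical potential $\mu$. This state is invariant under all translations of $\Z^2$. Its Fermi surface bounds two pockets in $\mathcal B$, whose total area $V_F$ is related to the density per spin $\nu$ by
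\begin{equation}\label{lutt}
\frac{V_F}{(2\pi)^2}=\Big|\nu-\frac12\Big|=\frac{\mu^2}{8\pi}+O(\mu^4).
\end{equation}
\end{enumerate}
\end{theorem}

The main case is $K=0$, where the flux is selected by the fermions alone. For $m>0$ the allowed chemical potentials extend beyond the gap $(-m,m)$, so the theorem describes the metal obtained by doping the topologically ordered insulator of \cite{BGP}. For a translation invariant Fermi liquid, Luttinger's count would give $\pm\nu$ modulo $1$ in \eqref{lutt}. The shift by $\frac12$ is the one predicted for $\Z_2$-fractionalized phases \cite{PV,KCT}.

\subsection{Vortices in an arbitrary Fermi sea}

The estimate behind Theorem \ref{thm1} is not specific to Dirac fermions. A \emph{periodic hopping} assigns a $d\times d$ matrix $t(\cC)$ to each lattice path $\cC$ in $\Z^2$ of length between $0$ and $\ell$. We require that $t(\cC^{-1})=t(\cC)^*$ and that $t$ is invariant under $\ell_0\Z^2$. For $L\in\ell_0\mathbb N$ it is coupled to the gauge field by
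\begin{equation}\label{gen}
h_\sigma(x,y)=\sum_{\cC:x\to y}t(\cC)\prod_{e\in\cC}\sigma_e ,
\end{equation}
and the defects are the plaquettes with $B_p=-1$. The square lattice with reference flux $\pi$ is the special case in which a fixed periodic $\pi$-flux field is absorbed into $t$.

We call $\mu$ \emph{regular} if, near every point where an eigenvalue of the Bloch Hamiltonian equals $\mu$, this eigenvalue has constant multiplicity and non-zero gradient.

\begin{theorem}[Linear bound on the energy of vortices]\label{thm2}\leavevmode
\begin{enumerate}
\item Let $U=0$ in \eqref{H}. There is a universal constant $C_*$ such that, for all $m,\mu,L$, either reference flux, and every $\sigma$ with $k$ defects,
\begin{equation}
|E(\sigma)-E(\sigma^\flat)|\le C_*k .
\end{equation}
Hence all ground states have uniform flux $0$ if $2K>C_*$, and uniform flux $\pi$ if $2K<-C_*$. In both cases each defect costs at least $2|K|-C_*$.
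\item For every periodic hopping and every regular $\mu$ there is a constant $C$ such that, for all $L\in\ell_0\mathbb N$ and every $\sigma$ with $k$ defects,
\begin{equation}
\big|\Tr\min\{h_\sigma-\mu,0\}-\Tr\min\{h_{\sigma^\flat}-\mu,0\}\big|\le Ck .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Item 1 includes zero flux at half-filling, where the Fermi surface is nested and contains van Hove points. It complements \cite{GP}, which treats the regime where the hopping dominates the plaquette term.
\item By item 2, a finite plaquette coupling stabilizes an orthogonal metal with any regular Fermi surface. Since $h_\sigma$ may be a Bogoliubov--de Gennes matrix, the bound also covers Majorana Fermi surfaces.
\end{enumerate}
\end{remark}

\subsection{Weakly interacting fermions}

\begin{theorem}[Doping with interactions]\label{thm3}
Let $K\le0$ and $\lambda=|U|+m+|\mu|$, and take $\pi$ as reference flux. There are universal constants $\lambda_0,L_0,C,c>0$ such that the following holds for $0<\lambda\le\lambda_0$ and $L\ge L_0$. If $\sigma$ has $k\ge2$ monopoles, then
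\begin{equation}\label{int}
E(\sigma)\ge E(\sigma^\flat)+k\Big(\tfrac12\Delta(0)-C\lambda^{1/4}\log\frac{L^2}{k}\Big).
\end{equation}
Consequently:
\begin{enumerate}
\item in every ground state, the density of monopoles is at most $\exp(-c\lambda^{-1/4})$;
\item if $L^2\le\exp(c\lambda^{-1/4})$, every ground state has flux $\pi$ through every plaquette, and each monopole costs at least $\Delta(0)/4$.
\end{enumerate}
\end{theorem}

Thus the monopole density vanishes to all orders in $\lambda$. We do not prove that it is exactly zero in infinite volume when both $U$ and $\mu$ are non-zero. The proof uses no expansion, and does not need to know whether the interacting ground state is a metal or a superconductor.

\section{Proof of Theorem \ref{thm1}}\label{s:one}

\subsection{Reduction to one removal step}

For a removal step $\sigma\to\sigma'$ we write
\[
\delta(f)=\Tr f(h_\sigma)-\Tr f(h_{\sigma'}),\qquad T_\kappa(E)=\max\{\kappa-|E|,0\}.
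\]

\begin{proposition}\label{key}
For the square lattice there is a universal constant $C$ such that, for all $\kappa>0$:
\begin{enumerate}
\item[(a)] $|\delta(T_\kappa)|\le C$, for either reference flux;
\item[(b)] $|\delta(T_\kappa)|\le C\kappa^{1/4}$, for reference flux $\pi$.
\end{enumerate}
\end{proposition}

The proof occupies Sections \ref{ss:poly}--\ref{ss:key}. Tents suffice because an even Lipschitz function $f$ whose derivative has bounded variation satisfies
\begin{equation}\label{tent}
f=f(4)-f'(4^-)\,T_4+\int_{(0,4)}T_\kappa\,f''(d\kappa)\qquad\text{on }[-4,4].
\end{equation}

\paragraph{Proof of item 1.} By \eqref{free}, $E(\sigma)=E(\sigma)|_{\mu=0}-\mu L^2-\Tr F(h_\sigma)$, where $F(E)=\max\{|\mu|-\sqrt{E^2+m^2},0\}$. This function is supported in $[-\kappa_0,\kappa_0]$, and $|F''|$ has mass at most $2$ on $(0,4)$. By \eqref{tent} and Proposition \ref{key}(b), $|\delta(F)|\le2C\kappa_0^{1/4}$ at each of the $k/2$ steps. With Proposition \ref{RP},
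\[
E(\sigma)-E(\sigma^\flat)\ge\big(\Delta(m)-C\kappa_0^{1/4}\big)k .
\]
This is \eqref{main} for small $\kappa_0$. A plaquette term with $K\le0$ only increases the cost of monopoles.

\paragraph{Proof of item 2.} The difference $E_N(\sigma)-E_N(\sigma^\flat)$ does not depend on $\mu$. Choose $\mu$ to be the $(N/2)$-th eigenvalue of $h_{\sigma^\flat}+m(-1)^{x_1+x_2}$. Then $E_N(\sigma^\flat)=E(\sigma^\flat)$, while $E_N(\sigma)\ge E(\sigma)$. By \eqref{bands}, for large $L$ the matrix $h_{\sigma^\flat}$ has at least $c\kappa_0^2L^2$ eigenvalues in each of $[-\kappa_0,0)$ and $(0,\kappa_0]$. Hence $\mu^2\le m^2+\kappa_0^2$ if $\delta_0$ is small, and item 1 applies.

\paragraph{Proof of item 3.} Expand a local gauge-invariant observable in monomials. Since the fluxes are fixed, a monomial has zero expectation unless its $\hat\sigma^x$ factors form closed dual loops. These loops are contractible, so Gauss' law replaces them by a local fermion parity. The resulting operator does not mix the four $\pi$-flux classes. In each class, with a fixed local gauge, it is a polynomial in the $a^\pm_{x,\alpha}$.

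In a ground state the levels below $\mu$ are filled and those above are empty. There are $O(L)$ Bloch modes of energy exactly $\mu$, and their contribution to $a^\pm_{x,\alpha}$ has norm $O(L^{-1/2})$. By Wick's rule and convergence of Riemann sums, all four classes have the same limit, with covariance $\mathbf 1(h^\pi<\mu)$. A translate of a $\pi$-flux field on $\Z^2$ is gauge equivalent to it, which gives translation invariance. Finally, \eqref{lutt} follows from \eqref{bands}, since $\varepsilon$ has two conical zeros of slope $2$ in $\mathcal B$. \qed

\subsection{Polynomial approximation}\label{ss:poly}

In this subsection $h_\sigma$ has the general form \eqref{gen}. Fix $\Lambda$ such that all spectra lie in the interior of $I=[-\Lambda/2,\Lambda/2]$. For $n\ge1$ and $j=\lfloor n/8\rfloor$ consider the Jackson-type kernel
\[
J_n(E)=c_n\bigg(\frac{\sin\big((2j+1)\arcsin(E/2\Lambda)\big)}{E}\bigg)^4\,\mathbf 1(|E|\le\Lambda),\qquad\int J_n=1 .
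\]
On $[-\Lambda,\Lambda]$ it is an even polynomial of degree at most $n$. The bracket is at least $cn$ for $|E|\le c/n$, so $c_n\le Cn^{-3}$ and
\begin{equation}\label{J}
0\le J_n(E)\le Cn(1+n|E|)^{-4}.
\end{equation}
Let $f$ be supported in $I$, with $f''$ a finite measure. On $I$, the function $f_n=f*J_n$ is a polynomial of degree at most $n$, even if $f$ is. Its supremum, Lipschitz constant and variation do not exceed those of $f$. With $\Theta$ the Heaviside function, $f'-f_n'=f''*(\Theta-\Theta*J_n)$. Therefore
\begin{equation}\label{tail}
|f'(E)-f_n'(E)|\le C\int\frac{|f''|(dE')}{(1+n|E-E'|)^3},\qquad \Var(f-f_n)\le\frac Cn\,|f''|(\mathbb R).
\end{equation}

Let $\tau$ be a gauge field on $\Z^2$ whose only defect is $p$. Let $h$ and $h^v$ be the operators \eqref{gen} on $\Z^2$ with gauge fields $1$ and $\tau$. For smooth $g$ define
\begin{equation}\label{w}
w_p(g)=\sum_{x\in\Z^2}\tr\big[g(h^v)(x,x)-g(h)(x,x)\big].
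\end{equation}
The term at $x$ vanishes if $g$ is a polynomial of degree less than $c|x-p|$. By Jackson's theorem it is thus bounded by $C(1+|x-p|)^{-3}\|g\|_{C^3(I)}$, and
\begin{equation}\label{C3}
|w_p(g)|\le C\|g\|_{C^3(I)} .
\end{equation}
By periodicity there are only finitely many functionals $w_p$.

\begin{lemma}\label{add}
Let $R\ge2\ell$ and $n=\lfloor R/2\ell\rfloor$. Then
\begin{equation}\label{split}
\delta(f)=w_p(f_n)+w_q(f_n)+\delta(f-f_n),\qquad|\delta(f-f_n)|\le C|f''|(\mathbb R).
\end{equation}
\end{lemma}

\begin{proof}
Expand $\delta(f_n)$ over closed paths, which have length at most $R/2$. Such a path is contractible, and it winds around at most one defect because defects are at least $R$ apart. Its weights in $\sigma$ and $\sigma'$ agree unless it winds an odd number of times around $p$ or $q$. In that case they are opposite, and the weight in $\sigma'$ is that of the defect-free plane. These are exactly the terms in the expansions of $w_p(f_n)$ and $w_q(f_n)$. The bound follows from \eqref{rank} and \eqref{tail}, since $h_\sigma-h_{\sigma'}$ has rank at most $CR$.
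\end{proof}

\subsection{A virial identity for one vortex}

We place $p$ near the origin and drop it from the notation. Let $\langle x\rangle=1+|x|$. A kernel $X$ on $\Z^2$ is \emph{tempered} if, for some $s$ and all $N$, $|X(x,y)|\le C_N\langle x\rangle^s\langle x-y\rangle^{-N}$. The next lemma improves \eqref{C3} by three derivatives. The operator $D$ in it is a conjugate operator in the sense of Mourre theory, see \cite{GN} for the periodic case.

\begin{lemma}\label{virial}
Suppose that $[D,h]=\varphi(h)$ with $D$ tempered and $\varphi$ smooth. Then there is a summable sequence $c_x\ge0$ such that, for all smooth $G$,
\begin{equation}\label{vir}
|w(\varphi G)|\le\sum_xc_x\tr|G|(h^v)(x,x)\le C\sup_I|G| .
\end{equation}
\end{lemma}

\begin{proof}
For each unordered pair $x,y$ fix a shortest lattice path between them, and let $\tau_{[x,y]}$ be the product of $\tau$ along it. Call a pair $\mathbf X=(X,X^v)$ of tempered kernels \emph{matched} if
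\[
|X^v(x,y)-\tau_{[x,y]}X(x,y)|\le C_N\langle x\rangle^{-N}\langle y\rangle^{-N}\qquad\text{for all }N .
\]
Matched pairs form an algebra under componentwise multiplication, because $\tau_{[x,z]}\tau_{[z,y]}=\tau_{[x,y]}$ unless $|x-z|+|z-y|\ge c|x|-C$. For smooth $g$, the pair $g(\mathbf h)=(g(h),g(h^v))$ is matched. Indeed, $g$ is within $C_Nn^{-N}$ of a polynomial of degree $n$. Taking $n=c|x-y|$ shows that both kernels are tempered, and taking $n=c|x|$ gives the matching.

Put $w(\mathbf X)=\sum_x\tr[X^v(x,x)-X(x,x)]$. Since $\tau_{[x,y]}^2=1$, the double series
\[
w(\mathbf X\mathbf Y)=\sum_{x}\sum_y\tr\big[X^v(x,y)Y^v(y,x)-X(x,y)Y(y,x)\big]
\]
converges absolutely. Hence $w$ vanishes on commutators.

Define $\mathbf D$ by $D^v(x,y)=\tau_{[x,y]}D(x,y)$. By hypothesis $\varphi(\mathbf h)-[\mathbf D,\mathbf h]$ has the form $(0,\mathcal R)$. This pair is matched, so the entries of $\mathcal R$ are summable. As $[\mathbf D,\mathbf h]G(\mathbf h)=[\mathbf DG(\mathbf h),\mathbf h]$, we obtain
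\[
w(\varphi G)=\sum_{x,y}\tr\,\mathcal R(x,y)\,G(h^v)(y,x).
\]
By the Cauchy--Schwarz inequality, $2\|G(h^v)(y,x)\|\le\tr|G|(h^v)(x,x)+\tr|G|(h^v)(y,y)$, and \eqref{vir} follows.
\end{proof}

Let $w^0$ and $w^\pi$ be the functionals \eqref{w} for the square lattice with reference flux $0$ and $\pi$.

\begin{lemma}\label{single}
Let $f=T_\kappa$ with $0<\kappa\le4$. Then $|w^0(f_n)|\le C$ and $|w^\pi(f_n)|\le C\sqrt\kappa$ for all $n$.
\end{lemma}

\begin{proof}
\emph{Flux $0$.} Let $S_j\delta_x=\delta_{x+e_j}$ and $h_j=S_j+S_j^*$, so that $h=h_1+h_2$. Set
\[
D=x_1(S_1-S_1^*)(h_1+3h_2)+x_2(S_2-S_2^*)(3h_1+h_2).
\]
Since $[x_j,h]=S_j-S_j^*$ and $(S_j-S_j^*)^2=h_j^2-4$,
\[
[D,h]=(h_1^2-4)(h_1+3h_2)+(h_2^2-4)(3h_1+h_2)=h^3-16h .
\]
So Lemma \ref{virial} applies with $\varphi(E)=E^3-16E$. Every polynomial $P$ can be written as $P_2+\varphi G$, with $P_2$ of degree at most two and
\[
G(E)=\sum_{a\in\{0,\pm4\}}\frac1{\varphi'(a)}\,\frac{P(E)-P(a)}{E-a}.
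\]
Closed paths of length at most two enclose nothing, so $w^0(P_2)=0$. Thus
\begin{equation}\label{w0}
|w^0(P)|\le\sum_{a\in\{0,\pm4\}}\int\Big|\frac{P(E)-P(a)}{E-a}\Big|\,\mathfrak n(dE),
\end{equation}
where $\mathfrak n(S)=\sum_xc_x\mathbf 1_S(h^v)(x,x)$ is a finite measure on $[-4,4]$. As $f_n$ is $1$-Lipschitz, the first claim follows. We also note that, by the path expansion of the exponential, $e^{-(4+h^v)/s}(x,x)\le e^{-(4-h)/s}(x,x)\le Cs$. Hence
\begin{equation}\label{dia}
\mathfrak n([-4,-4+s])\le Cs .
\end{equation}

\emph{Flux $\pi$.} Write $f_n(E)=Q(E^2)$. In the square of the hopping operator, the two paths joining opposite corners of a $\pi$-flux plaquette cancel. Therefore $h^2=4+\tilde h$ and $(h^v)^2=4+\tilde h^v+Y$. Here $\tilde h,\tilde h^v$ contain the straight jumps of length two, and $Y$ is supported on the four corners of the monopole. On each of the four cosets of $2\Z^2$, $\tilde h$ is a square lattice hopping with zero flux, and $\tilde h^v$ is one with a single defect. Applying \eqref{rank} to the compressions of $(h^v)^2$ and $4+\tilde h^v$ to a large box gives
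\[
|w^\pi(f_n)-4w^0(P)|\le4\Var_{[0,16]}Q\le8\kappa,\qquad P(E)=Q(4+E).
\]
We estimate $w^0(P)$ by \eqref{w0}, with $s=4+E$. For $a=-4$ the quotient is
\[
s^{-1}|f_n(\sqrt s)-f_n(0)|\le\min\{s^{-1/2},\kappa s^{-1}\}\le\sqrt\kappa\,s^{-3/4},
\]
which is integrable by \eqref{dia}. For $a=0,4$ the quotient is at most $\frac12$, which suffices if $\kappa\ge1$. If $\kappa<1$ it is at most $C\kappa$: for $s\le2$ use $0\le f_n\le\kappa$, and for $s\ge2$ use that $|f_n'|\le C\kappa$ on $[\sqrt2,4]$ by \eqref{J}.
\end{proof}

\subsection{Spreading the string}

We now take reference flux $\pi$. The next lemma replaces most of the string by a small vector potential. Let $r_0$ be an integer with $20\le r_0\le R/4$.

\begin{lemma}\label{spread}
There are a set of sites $\Omega$, integers $r_x\in[r_0,R]$ for $x\in\Omega$, and real numbers $A_{xy}=-A_{yx}$ on the edges, vanishing unless $x,y\in\Omega$, with the following properties.
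\begin{enumerate}
\item For each $r$, at most $Cr$ sites have $r_x=r$.
\item The square of radius $r_x/10+1$ around $x\in\Omega$ contains no monopole of $\sigma$, and $|A|\le C/r_x$ on it.
\item Let $h_s=h_{\sigma e^{isA}}$. For $s=1$ and for $s=-1$, $h_s$ differs from a $U(1)$ gauge transform of $h_{\sigma'}$ by a matrix of rank at most $Cr_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates of Definition \ref{step}. For a site $x=(i,y_i+j)$ with $1\le i\le R$, put $r_x=\min\{i,R+1-i\}$. Call the \emph{strip} the set of these sites with $r_x\ge r_0$. Along an edge of the strip both $j$ and $r_x$ change by at most one. The string crosses the edge exactly when $j$ takes the values $0$ and $1$ at its ends. Define
\[
\chi(x)=\pi\Big(1-\frac{10(j-1)}{r_x}\Big)\quad\text{if $x$ is in the strip and }1\le j\le1+\frac{r_x}{10},
\]
and $\chi=0$ elsewhere. Let $A_{xy}=\chi(x)-\chi(y)$ on the uncrossed edges of the strip, and $A=0$ on all other edges. Then $|A_{xy}|\le C/r_x$. We let $\Omega$ be the set of sites of the strip with $0\le j\le r_x/10+3$, which gives item 1.

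The square in item 2 does not reach $p$ or $q$, whose horizontal distance from $x$ is at least $r_x-\frac12$. It lies within distance $1.2\,r_x+5<R$ of one of them, so it contains no other monopole either. The numbers $r_y$ on it are comparable to $r_x$, which gives the bound on $A$.

Across a crossed edge of the strip, $\chi$ jumps by $\pi$, which undoes the change of sign. Hence $h_s$ and $e^{is\chi}h_{\sigma'}e^{-is\chi}$ agree on all edges of the strip for $s=\pm1$. They can differ only on the $O(r_0)$ remaining crossed edges and on the $O(r_0)$ edges that leave the strip from the support of $\chi$.
\end{proof}

\begin{lemma}\label{ldos}
For $|s|\le1$, $x\in\Omega$, $10/r_x\le\eta\le1$ and $|E|\le\frac12$,
\begin{equation}
\frac{\eta^2}{(h_s-E)^2+\eta^2}(x,x)\le C\eta\Big(|E|+\eta\log\frac2\eta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Identify the square of Lemma \ref{spread} with a square in $\Z^2$, and choose the gauge of $h^\pi$ so that $h^\pi=h_\sigma$ there. Let $z=E+i\eta$ and $\phi=(h^\pi-z)^{-1}\delta_x$. By \eqref{bands}, the spectral measure of $h^\pi$ at a site has density at most $C|E'|$ for $|E'|\le1$. Hence
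\[
\|\phi\|^2\le C+C\int_{-1}^1\frac{|E'|\,dE'}{(E'-E)^2+\eta^2}\le C\Big(\frac{|E|}\eta+\log\frac2\eta\Big).
\]
Let $\zeta(y)=\max\{1-\eta|y-x|,0\}$. Then
\[
(h_s-z)\zeta\phi=\delta_x+[h^\pi,\zeta]\phi+(h_s-h_\sigma)\zeta\phi ,
\]
and the last two terms have norm at most $C\eta\|\phi\|$. Applying $(h_s-z)^{-1}$, whose norm is at most $1/\eta$, gives $\|(h_s-z)^{-1}\delta_x\|\le C\|\phi\|$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{ss:key}

For $\kappa\ge4$ we have $\delta(T_\kappa)=\delta(T_4)$, so let $f=T_\kappa$ with $\kappa\le4$. The rank inequality gives
\begin{equation}\label{triv}
|\delta(f)|\le CR\kappa .
\end{equation}
Part (a) follows from \eqref{triv} if $R=1$, and from Lemmas \ref{add} and \ref{single} otherwise.

For part (b) we may assume, by (a), that $\kappa$ is small, and by \eqref{triv} that $R>\kappa^{-3/4}$. Let $n=\lfloor R/2\rfloor$ and $g=f-f_n$. By Lemmas \ref{add} and \ref{single} it suffices to show that $|\delta(g)|\le C\kappa^{1/4}$. Apply Lemma \ref{spread} with $r_0=\lceil\kappa^{1/4}R\rceil\ge\kappa^{-1/2}$. By \eqref{rank} and \eqref{tail},
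\[
|\Tr g(h_{\sigma e^{iA}})-\Tr g(h_{\sigma'})|\le Cr_0/n\le C\kappa^{1/4}.
\]
It remains to interpolate between $s=0$ and $s=1$. By \eqref{tail}, $|g'|\le C\bar g$, where
\[
\bar g(E)=\sum_{a\in\{0,\pm\kappa\}}(1+n|E-a|)^{-3}\le\sum_{a\in\{0,\pm\kappa\}}\frac{\eta^2}{(E-a)^2+\eta^2}\qquad\text{for all }\eta\ge1/n .
\]
The derivative of an eigenvalue of $h_s$ is $\langle\psi,\dot h_s\psi\rangle$, which is bounded by $C\sum_{x\in\Omega}r_x^{-1}|\psi(x)|^2$. Summing over the eigenvalues and using Lemma \ref{ldos} with $\eta=10/r_x$, we get for almost every $s$
\begin{align*}
\Big|\frac d{ds}\Tr g(h_s)\Big|&\le C\sum_{x\in\Omega}\frac{\bar g(h_s)(x,x)}{r_x}\le C\sum_{r=r_0}^R\frac1r\Big(\kappa+\frac{\log r}r\Big)\\
&\le C\kappa\log\frac1\kappa+C\,\frac{\log r_0}{r_0}\le C\kappa^{1/4}.
\end{align*}
This concludes the proof of Proposition \ref{key}, and hence of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{s:two}

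\paragraph{Proof of item 1.} The function $f(E)=\max\{\sqrt{E^2+m^2},|\mu|\}$ is even, convex and $1$-Lipschitz. The weights of the tents in \eqref{tent} therefore have total mass at most $2$. By Proposition \ref{key}(a), $|\delta(f)|\le2C$ at each step. The claim follows from \eqref{free} by summing over the steps.

\paragraph{Proof of item 2.} Let $h(\xi)$ be the Bloch Hamiltonian. By compactness, all energies in an open interval around $\mu$ are regular. Let $\varphi$ be smooth, supported in this interval and equal to $1$ near $\mu$. The eigenvalues $e(\xi)$ in the interval and their eigenprojections $\Pi_e(\xi)$ are locally smooth. Set $c_{e,j}=\varphi(e)\,\partial_je/|\nabla e|^2$, with the Euclidean norm, and
\[
a_j=\sum_ec_{e,j}\Pi_e,\qquad a_0=\sum_{e,j}c_{e,j}(\partial_j\Pi_e)\Pi_e .
\]
These are smooth periodic matrix functions. The position of the unit cell acts as $i\partial_j$, so the operator $D=\sum_j\partial_j\circ a_j-a_0$ has a tempered kernel. Differentiating $h\Pi_e=e\Pi_e$ gives
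\[
(\partial_jh)\Pi_e=(\partial_je)\Pi_e+(e-h)(\partial_j\Pi_e)\Pi_e=(\partial_je)\Pi_e+[(\partial_j\Pi_e)\Pi_e,h].
\]
Since $a_j$ commutes with $h$ for $j=1,2$, we obtain $[D,h]=\sum_j(\partial_jh)a_j-[a_0,h]=\varphi(h)$.

Let $f$ be $\min\{E-\mu,0\}$ times a smooth cutoff that is supported in $I$ and equals $1$ on all spectra. By \eqref{vir} and \eqref{C3},
\[
|w_p(f_n)|\le C\sup|f|+C\|(1-\varphi)f_n\|_{C^3(I)} .
\]
The last norm is bounded uniformly in $n$. To see this, split $f$ into a smooth function and a function supported at positive distance from the support of $1-\varphi$. Convolution with $J_n$ does not increase the $C^3$ norm of the first. For the second, use that $J_n$ is bounded in $C^3$ on $\{\epsilon\le|E|\le\Lambda\}$ for each $\epsilon>0$, because $c_n\le Cn^{-3}$.

Lemma \ref{add} now gives $|\delta(f)|\le C$ if $R\ge2\ell$, and \eqref{rank} gives the same if $R<2\ell$. Summing over the steps concludes the proof. \qed

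\section{Proof of Theorem \ref{thm3}}\label{s:three}

We compare the interacting energy with that of free fermions with a small auxiliary mass $M=\lambda^{1/3}$. Let $V$ be the sum of the on-site terms in \eqref{H}. For a matrix $b$ on $\ell^2(\Gamma_L)$ let $d\Gamma(b)=d\Gamma_\uparrow(b)+d\Gamma_\downarrow(b)$ be its second quantization. For Hermitian $h$, let $\cE(h)$ be the lowest eigenvalue of $d\Gamma(h)+V$ on the \emph{whole} Fock space, and set
\[
\cE_M(h)=\Tr\big(h-\sqrt{h^2+M^2}\big),\qquad\cG(h)=\cE(h)-\cE_M(h).
\]
These quantities are invariant under $U(1)$ gauge transformations. We shall use the functions
\[
\gamma_M(E)=\frac12\Big(1-\frac E{\sqrt{E^2+M^2}}\Big),\qquad\rho(E)=\frac{M^2}{E^2+M^2},
\]
and write $\gamma_M,\rho$ also for $\gamma_M(h),\rho(h)$. The derivative of $\cE_M$ in the direction $b$ is $2\Tr\gamma_Mb$.

\subsection{The one-particle density matrix}

Let $\Psi$ be a ground state of $d\Gamma(h)+V$. Define $0\le\gamma\le1$ by $\langle\Psi,d\Gamma(b)\Psi\rangle=2\Tr\gamma b$.

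\begin{lemma}\label{gamma}
We have $\gamma-\gamma_M=\rho^{1/2}Z\rho^{1/2}+Z'$ with $\|Z\|\le3$ and $\|Z'\|\le4\lambda/M$.
\end{lemma}

\begin{proof}
Let $a(\phi)$ annihilate the orbital $\phi$ with a given spin. At fixed occupation numbers of the opposite spin, $V$ is a constant plus a one-body potential bounded by $\lambda$. Hence $\|[V,a(\phi)]\|\le\lambda\|\phi\|$. With $\mathcal H=d\Gamma(h)+V-\cE(h)\ge0$,
\[
\frac d{dt}\,e^{-t\mathcal H}a(e^{-th}\phi)\Psi=-e^{-t\mathcal H}[V,a(e^{-th}\phi)]\Psi .
\]
If $\phi$ lies in the spectral subspace $h\ge M$, integrating over $t\ge0$ gives $\|a(\phi)\Psi\|\le\lambda\|\phi\|/M$. Thus $\|\gamma\mathbf 1(h\ge M)\|\le\lambda/M$. The same argument for creation operators gives $\|(1-\gamma)\mathbf 1(h\le-M)\|\le\lambda/M$.

Let $\gamma_0=\mathbf 1(h<0)$ and $\Pi=\mathbf 1(|h|<M)$. We have shown that $\gamma-\gamma_0$ differs from $\Pi(\gamma-\gamma_0)\Pi$ by at most $4\lambda/M$ in norm. The claim follows since $\|\gamma-\gamma_0\|\le1$, $\Pi\le2\rho$ and $|\gamma_0-\gamma_M|\le\rho/2$.
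\end{proof}

\begin{lemma}\label{lowrank}
If $h'-h$ has rank $r$ and norm at most $8$, then $|\cG(h')-\cG(h)|\le CrM$.
\end{lemma}

\begin{proof}
It suffices to consider $h(t)=h+t|\phi\rangle\langle\phi|$ with $\|\phi\|=1$ and $|t|\le8$. By the Feynman--Hellmann formula and Lemma \ref{gamma}, for almost every $t$,
\[
\Big|\frac d{dt}\cG(h(t))\Big|=2|\langle\phi,(\gamma-\gamma_M)\phi\rangle|\le6\langle\phi,\rho(h(t))\phi\rangle+8M^2 .
\]
Here $\langle\phi,\rho(h(t))\phi\rangle$ is the derivative of $\Tr M\arctan(h(t)/M)$. Its integral is at most $\pi M$ by \eqref{rank}.
\end{proof}

\subsection{Second-order comparison}

We average over the two signs of the vector potential, as in \cite{LSM}. The trial state is dressed by a version of the quasi-adiabatic generator \cite{HW}, which makes the coefficient of $\log R$ small.

\begin{lemma}\label{second}
In the setting of Lemma \ref{spread},
\begin{equation}
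\frac12\sum_{s=\pm1}\cG(h_s)\le\cG(h_\sigma)+\Xi,\qquad\Xi=C\log\frac2M\,\Big(M\log R+\frac1{Mr_0^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We show that at each $s\in(-1,1)$ the continuous function $\cG(h_s)$ is touched from above by a smooth function whose second derivative there is at most $2\Xi$. Then $\cG(h_s)-\Xi s^2$ is concave, which gives the claim.

Fix $s$ and write $h=h_s$, $j=\dot h_s$. In an eigenbasis of $h$, with eigenvalues $E_u$ and $E_{uv}=E_u-E_v$, define the Hermitian matrices
\[
b_{uv}=\frac{iE_{uv}}{E_{uv}^2+M^2}\,j_{uv},\qquad\tilde\jmath_{uv}=\big(1+\rho(E_{uv})\big)j_{uv}.
\]
They satisfy
\begin{equation}\label{entries}
|b_{uv}|\le|j_{uv}|/M,\qquad|\tilde\jmath_{uv}|\le2|j_{uv}| .
\end{equation}
Let $\mathbf b=d\Gamma(b)$, and use $e^{it\mathbf b}\Psi$ as a trial state for $\cE(h_{s+t})$. The second derivative of its energy at $t=0$ is
\[
2\Tr\gamma W-\langle\Psi,[\mathbf b,[\mathbf b,V]]\Psi\rangle,\qquad W=\ddot h_s-2i[b,j]-[b,[b,h]]=\ddot h_s-i[b,\tilde\jmath].
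\]
We compare it with the second derivative of $\cE_M(h_s)$ in three steps. Put
\[
X=\sum_{x\in\Omega}r_x^{-2}\rho(h)(x,x),\qquad Y=\sum_{x\in\Omega}r_x^{-2}.
\]
Lemma \ref{spread} gives $\|\rho^{1/2}j\|_2^2\le CX$, $\|\rho^{1/2}\ddot h_s\rho^{1/2}\|_1\le CX$ and $\|j\|_2^2+\|\ddot h_s\|_1\le CY$, where $\|\cdot\|_1$ is the trace norm.

\emph{The free part.} Let $d_{uv}\le0$ be the divided difference of $\gamma_M$ at $E_u,E_v$. Then
\begin{align*}
\frac{d^2}{ds^2}\cE_M(h_s)&=2\Tr\gamma_M\ddot h_s+2\sum_{u,v}d_{uv}|j_{uv}|^2,\\
2\Tr\gamma_MW&=2\Tr\gamma_M\ddot h_s+2\sum_{u,v}d_{uv}\big(1-\rho(E_{uv})^2\big)|j_{uv}|^2 .
\end{align*}
We have $|\gamma_M'|\le\rho/2M$. For $E$ between $E_u$ and $E_v$ we also have $\rho(E)\rho(E_{uv})\le\rho(E)\rho(E_u-E)\le2\rho(E_u)$. Hence $|d_{uv}|\rho(E_{uv})^2\le\rho(E_u)/M$, and the two lines differ by at most $CX/M$.

\emph{Replacing $\gamma_M$ by $\gamma$.} By Lemma \ref{gamma}, the Cauchy--Schwarz inequality and \eqref{entries},
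\begin{align*}
|\Tr(\gamma-\gamma_M)W|&\le CX+C\|\rho^{1/2}b\|_2\|\rho^{1/2}\tilde\jmath\|_2+\frac{C\lambda}M\big(Y+\|b\|_2\|\tilde\jmath\|_2\big)\\
&\le\frac{CX}M+\frac{C\lambda Y}{M^2}.
\end{align*}

\emph{The interaction.} Write $\mathbf b=\mathbf b_\uparrow+\mathbf b_\downarrow$. At fixed down-spin occupations, $[\mathbf b_\uparrow,[\mathbf b_\uparrow,V]]=d\Gamma_\uparrow([b,[b,v]])$ with $\|v\|\le\lambda$. Its norm is at most $4\lambda\|b\|_2^2$, and likewise for the other spin. Each mixed term equals $U\sum_x[\mathbf b_\uparrow,n_{x,\uparrow}][\mathbf b_\downarrow,n_{x,\downarrow}]$, of norm at most $4|U|\sum_x\|b\delta_x\|^2$. Therefore $\|[\mathbf b,[\mathbf b,V]]\|\le C\lambda Y/M^2$.

Since $\lambda=M^3$, the three errors add up to at most $C(X/M+MY)$. Lemma \ref{spread} gives $Y\le C\log R$. Lemma \ref{ldos}, with $E=0$ and $\eta=\max\{M,10/r_x\}$, gives $\rho(h)(x,x)\le C(M^2+r_x^{-2})\log(2/M)$. Hence $X\le C(M^2\log R+r_0^{-2})\log(2/M)$, which concludes the proof.
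\end{proof}

\subsection{Conclusion}

Let $r_0=\lceil M^{-2/3}\rceil$, which is at least $20$ for small $\lambda$, and consider one removal step. If $R<4r_0$ we apply Lemma \ref{lowrank} to $h_{\sigma'}-h_\sigma$. Otherwise we apply Lemma \ref{second}, and then Lemma \ref{lowrank} to the remainders in item 3 of Lemma \ref{spread}. Both $r_0M$ and $1/(Mr_0^2)$ are $O(M^{1/3})$, and $M\log(2/M)\le C\lambda^{1/4}$. So in either case
\begin{equation}\label{Gstep}
\cG(h_{\sigma'})\le\cG(h_\sigma)+CM^{1/4}+C\lambda^{1/4}\log R .
\end{equation}
To remove the auxiliary mass we write
\[
f(E)=\sqrt{E^2+M^2}-|E|=\int_0^\infty T_\kappa(E)\,\frac{M^2\,d\kappa}{(\kappa^2+M^2)^{3/2}} .
\]
Proposition \ref{key}(b) gives $|\delta(f)|\le CM^{1/4}$. Thus \eqref{Gstep} remains true with $\cG(h)$ replaced by $\cE(h)+\Tr|h|$.

When $2i$ monopoles are left, the open squares of side $R$ centred at them are disjoint, so $2iR^2\le L^2$. The sum of $\log R$ over the steps is therefore at most
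\[
\frac12\sum_{i=1}^{k/2}\log\frac{L^2}{2i}\le\frac k4\log\frac{eL^2}k .
\]
Summing \eqref{Gstep} and using Proposition \ref{RP} with $m=0$, we obtain
\begin{equation}\label{almost}
\cE(h_\sigma)-\cE(h_{\sigma^\flat})\ge k\Big(\Delta(0)-CM^{1/4}-C\lambda^{1/4}\log\frac{L^2}k\Big).
\end{equation}

It remains to impose even parity. Clearly $E(\sigma)\ge\cE(h_\sigma)$. By \eqref{bands}, $h_{\sigma^\flat}$ has a normalized eigenvector $\phi$ with eigenvalue $O(1/L)$. The unitary $a(\phi)+a(\phi)^*$ reverses the parity, and its commutator with $H(\sigma^\flat)$ has norm at most $C(\lambda+1/L)$. Hence $E(\sigma^\flat)\le\cE(h_{\sigma^\flat})+C(\lambda+1/L)$. With \eqref{almost}, this proves \eqref{int} for small $\lambda$ and large $L$.

Finally, let $c=\Delta(0)/4C$, with $C$ as in \eqref{int}. A background with $k\ge L^2\exp(-c\lambda^{-1/4})$ has energy at least $k\Delta(0)/4$ above that of $\sigma^\flat$, so it carries no ground state. Items 1 and 2 follow. \qed

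\appendix

\section{Positivity of the chessboard constant}\label{app}

Let $\langle\cdot\rangle$ be the average over $\xi\in[0,2\pi]^2$, and let $c_j=\cos\xi_j$ and $a_0=2+m^2/2$. Up to a positive factor, the limiting constant in Proposition \ref{RP} is \cite[Section 4.4.2]{BGP}
\[
\big\langle\sqrt{a_0+c_1+c_2}\big\rangle-\frac12\sum_\pm\Big\langle\sqrt{a_0\pm(1+c_1^2+c_2^2)^{1/2}}\Big\rangle .
\]
Since $\sqrt u-\sqrt v=\frac1\pi\int_0^\infty\log\frac{u+\omega^2}{v+\omega^2}\,d\omega$, it is positive provided that, for all $a\ge2$,
\begin{equation}\label{pos}
\Big\langle\log\Big(1-\frac{(c_1+c_2)^2}{a^2}\Big)\Big\rangle>\Big\langle\log\Big(1-\frac{1+c_1^2+c_2^2}{a^2}\Big)\Big\rangle .
\end{equation}
Let $z=4/a^2\le1$. The right side of \eqref{pos} is at most $-z/2$. Since $\binom{2n}n^2\le16^n/(\pi n)$, the left side equals
\[
-\sum_{n\ge1}\frac{z^n}{n\,16^n}\binom{2n}n^2\ge-z\Big(\frac14+\frac1\pi\sum_{n\ge2}\frac1{n^2}\Big)>-0.46\,z .
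\]
This proves \eqref{pos}.

\end{document}
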